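\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\opt}{\mathit{OPT}}

\begin{document}

\title{Isolating Points with Unit Disks by Cutting and Pruning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Given points and unit disks in the plane, we want to select as few disks as
possible so that every path between two of the points meets a selected disk.
Gibson, Kanade and Varadarajan proved that this problem has a polynomial time
constant factor approximation. We give a simpler proof. Our algorithm computes
one minimum cut per point and then discards redundant disks in any order. The
analysis rests on one consequence of Euler's formula: an inclusion-minimal set
of disks that separates $k$ uncovered points, and is pierced by $h$ points, has
at most $2(k+h)$ members.
\end{abstract}

\section{Introduction}

A sensor network can detect movement between sites without watching the whole
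terrain. It is enough that every route from one site to another passes within
range of an active sensor. Requirements of this kind are studied as barrier
coverage \cite{KLA} and trap coverage \cite{BZKS}, and they led Gibson, Kanade
and Varadarajan \cite{GKV} to the following problem.

\paragraph{Problem Formulation.}
A set of disks \emph{separates} a point set $P$ if every path joining two
distinct points of $P$ meets one of the disks. We are given a set $P$ of $k$
points and a set $I$ of $n$ unit disks that separates $P$. The points may lie
inside disks. We seek a smallest subset of $I$ that still separates $P$, and we
write $\opt$ for such a subset.

\paragraph{Contribution and Related Work.}
The main theorem of \cite{GKV} is that a separator of size $O(|\opt|)$ can be
found in polynomial time. The journal version \cite{GKPVV} obtains the ratio
$9+\varepsilon$ and shows that the problem is NP-hard.

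The proof in \cite{GKV} first develops an approximation algorithm for two
points, which slices the disks along a path and searches for a short cycle among
the pieces. A recursive greedy procedure calls this algorithm on all pairs of
points, and a charging argument bounds the total cost. The two-point problem has
since been solved exactly by Cabello and Giannopoulos \cite{CG}, and more simply
by Kumar et al.\ \cite{KLSSX}. The shortest earlier route to the theorem that we
know substitutes the algorithm of \cite{KLSSX} into \cite{GKV}. That route needs
a topological lemma matching separators with cycles of odd crossing parity, a
shortest path computation in a double cover, the recursion, and the charging.

The proof given here uses none of these four steps. We attach each disk to a
grid point inside it, and pay for grid points instead of disks. Isolating one
point from \emph{all} the others then becomes, up to a constant factor, an
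ordinary minimum cut problem. A single grid point may bring in very many disks,
but a short counting argument (Lemma~\ref{lem:minimal}) shows that deleting
redundant disks removes the excess. In exchange for the simpler proof we get a
larger constant.

Several ingredients are borrowed. Section~\ref{sec:prelims} follows \cite{GKV},
whose concluding section also observes that a routine for isolating one point
would suffice. Taking a union of isolating cuts is the method of Dahlhaus et
al.\ \cite{DJPSY} for multiterminal cut. The closest algorithm to ours is that of
Chan, He and Xue \cite{CHX}, who use a grid and a minimum cut for the different
problem of enclosing points by unit disks. They thin out the disks before
cutting, through a geometric analysis of pairs of grid cells. We thin them out
afterwards, by Lemma~\ref{lem:minimal}, which we have not seen elsewhere.

\paragraph{Organization.}
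Section~\ref{sec:prelims} collects two standard counting facts and disposes of
points that lie in disks. Section~\ref{sec:one} isolates a single point.
Section~\ref{sec:all} gives the algorithm and proves the theorem, and
Section~\ref{sec:conclusions} comments on the scope of the method.

\section{Preliminaries}
\label{sec:prelims}

Disks are closed, and we do not assume general position. The \emph{faces} of a
set of disks are the connected components of the complement of its union. A set
of disks \emph{isolates} a point $p$ in $P$ if it meets every path from $p$ to
another point of $P$.

By Euler's formula, a simple bipartite planar graph with sides $X$ and $Y$ has
at most $2(|X|+|Y|)$ edges. So if every vertex of $X$ has degree at least $3$,
then
\begin{equation}
\label{eq:euler}
|X|\le 2|Y|,\quad\text{and the graph has at most } 6|Y| \text{ edges.}
\end{equation}
The next lemma is a form of the linear bound on the complexity of a union of
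disks \cite{KLPS}. We include the standard proof.

\begin{lemma}
\label{lem:union}
Let $R$ be a set of unit disks that separates a set $Q$ of at least two points,
none of which lies in a disk of $R$. Then $|Q|\le 2|R|$, and there are sets
$F_q\subseteq R$, for $q\in Q$, such that $F_q$ isolates $q$ in $Q$ and
$\sum_q |F_q|\le 6|R|$.
\end{lemma}

\begin{proof}
Let $F_q$ consist of the disks that contribute an arc to the boundary of the
face of $R$ containing $q$. Every path leaving that face meets such an arc, so
$F_q$ isolates $q$. Two disks cannot disconnect the plane, so $|F_q|\ge 3$.

By (\ref{eq:euler}), it remains to check that the bipartite graph joining each
$q$ to the members of $F_q$ is planar. For $d\in F_q$, pick a point $x$ of the
corresponding arc that lies in no other disk. Draw the edge from $q$ to $x$
inside the face, and continue along a radius to the center of $d$. The curves
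inside a face all start at $q$ and can be drawn without crossings. Radii of
different disks do not meet, because each lies in the open Voronoi cell of its
own center.
\qed
\end{proof}

\paragraph{Points Inside Disks.}
Like \cite{GKV}, we use the following result of Br\"onnimann and Goodrich
\cite{BG}. There is a constant $\alpha$ such that, given finitely many disks
covering a finite point set, one can find in polynomial time a subcover at most
$\alpha$ times as large as the smallest one.

We may assume $k\ge2$, so that $|\opt|\ge1$. Let $P_c$ be the set of points of
$P$ that lie in a disk of $I$. At most $2|\opt|$ points of $P$ are left uncovered
by $\opt$: this is trivial if there is at most one, and is
Lemma~\ref{lem:union} otherwise. Adding to $\opt$ one disk for each uncovered
point of $P_c$ gives a cover of $P_c$ of size at most $3|\opt|$. We can therefore
compute a cover of $P_c$ of size at most $3\alpha|\opt|$. It meets every path
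with an endpoint in $P_c$.

It remains to separate $P\setminus P_c$, and the optimum for this set is at most
$|\opt|$. Until the statement of Theorem~\ref{thm:main}, we therefore assume that
$P$ has at least two points and that none of them lies in a disk of $I$.

\section{Isolating One Point}
\label{sec:one}

For each disk $d\in I$, fix a point $z(d)\in\mathbb{Z}^2$ nearest to its center,
and call it the \emph{anchor} of $d$. For an anchor $z$, let $U_z$ be the open
disk of radius $2$ centered at $z$. An anchor is within distance $\sqrt2/2<1$ of
the center of its disk. Hence $z(d)$ lies in the interior of $d$, and
$d\subseteq U_{z(d)}$. For a set $Z$ of anchors, put
\[
I(Z)=\{d\in I : z(d)\in Z\}.
\]

The sets $U_z$ and the faces of $I$ are connected open sets that together cover
the plane. Let $H$ be their intersection graph. Fix $p\in P$, and call a set $Z$
of anchors a \emph{$p$-cut} if deleting the vertices $U_z$, $z\in Z$, leaves no
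path in $H$ from the face containing $p$ to a face containing another point of
$P$. Cuts and isolating sets are related in both directions.

\medskip\noindent
(a) \emph{If $Z$ is a $p$-cut, then $I(Z)$ isolates $p$.}
Suppose that a path from $p$ to another point $q\in P$ avoids the disks of
$I(Z)$. Each point of the path lies in a face of $I$, or in a disk $d$ with
$z(d)\notin Z$ and hence in $U_{z(d)}$. So the undeleted sets cover the path.
These sets are open and the path is connected, so those that meet the path
induce a connected subgraph of $H$. This subgraph contains the faces of $p$ and
$q$, a contradiction.

\medskip\noindent
(b) \emph{If $F\subseteq I$ isolates $p$, then some $p$-cut has size at most
$36|F|$.}
Let $Z$ be the set of anchors $z$ for which $U_z$ meets a disk of $F$. Each is
at distance less than $3$ from the center of a disk of $F$, so
$|Z|\le 6^2|F|$. The union of the sets along any path of undeleted vertices of
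$H$ is path-connected and avoids the disks of $F$. It therefore cannot contain
both $p$ and another point of $P$. So $Z$ is a $p$-cut.

\medskip
The graph $H$ has $O(n^2)$ vertices and can be read off from an arrangement of
at most $2n$ circles. Give capacity $1$ to each vertex $U_z$ and infinite
capacity to each face. One maximum flow computation, from the face of $p$ to the
faces of the other points, then yields a smallest $p$-cut $Z_p$. Together with
(a) and (b), this proves the following.

\begin{theorem}
\label{thm:one}
For each $p\in P$, one can compute in polynomial time a set $Z_p$ of anchors
such that $I(Z_p)$ isolates $p$, and $|Z_p|\le 36|F|$ for every $F\subseteq I$
that isolates $p$.
\end{theorem}

\section{Separating All the Points}
\label{sec:all}

The algorithm has two steps.
\begin{enumerate}
\item \emph{Cut.} Compute $Z=\bigcup_{p\in P}Z_p$, and set $S\leftarrow I(Z)$.
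\item \emph{Prune.} While some disk $d\in S$ is such that $S\setminus\{d\}$
separates $P$, delete it from $S$. Return $S$.
\end{enumerate}
By Theorem~\ref{thm:one}, the set $I(Z)$ separates $P$, and hence so does the
output. Each test in the second step amounts to locating the points of $P$ among
the faces of $S\setminus\{d\}$, so the running time is polynomial.

\subsection{Bounding the Size of a Minimal Separator}

To count the surviving disks, we imagine shrinking each of them to a tree rooted
at its anchor, as far as we can without losing separation. The tip of each tree
is then all that keeps the regions of two points apart. So each tip touches two
such regions and is also tied to an anchor, and (\ref{eq:euler}) applies.

\begin{lemma}
\label{lem:minimal}
If $S\subseteq I(Z)$ separates $P$, and no set $S\setminus\{d\}$ with $d\in S$
does, then $|S|\le 2(|P|+|Z|)$.
\end{lemma}

\begin{proof}
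We work in the usual dual graph of the arrangement (see, e.g., \cite{KLSSX}).
The circles bounding the disks of $S$ divide the plane into open \emph{cells}.
Let $G$ be the planar graph on the cells in which two cells are adjacent if
their boundaries share an arc. Identify each point of $P$ with its cell. Call a
set $W$ of vertices, disjoint from $P$, \emph{blocking} if the points of $P$ lie
in distinct components of $G-W$. A path in an open set can be perturbed to avoid
the finitely many points where circles meet. Hence the cells inside any one disk
induce a connected subgraph, and a subset of $S$ separates $P$ exactly when the
cells inside its disks form a blocking set.

Add each anchor $z\in Z$ to $G$ as a vertex of degree one, joined to a cell whose
closure contains $z$. That cell lies inside every disk of $S$ with anchor $z$,
because $z$ is interior to these disks. The graph remains planar, and the new
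vertices have no effect on whether a set is blocking.

For each $d\in S$, choose a tree $T_d$ in $G$ that consists of the root $z(d)$
and some cells inside $d$, so that the set $W$ of all vertices of these trees is
blocking. This is possible, since $T_d$ may use all the cells inside $d$. Among
all such choices, take one that minimizes $\sum_d|T_d|$.

No $T_d$ consists of its root alone, for then $S\setminus\{d\}$ would separate
$P$. So $T_d$ has a leaf $x_d$ other than its root. By our choice, removing
$x_d$ from $T_d$ destroys the blocking property. It follows that
\begin{itemize}
\item[(i)] $x_d$ belongs to no other tree, and
\item[(ii)] $x_d$ is adjacent to two different components of $G-W$ that contain
points of $P$.
\end{itemize}
Let $X=\{x_d: d\in S\}$. By (i), $|X|=|S|$, and $W\setminus X$ is the union of
the vertex sets of the trees $T_d-x_d$. Each of these trees contains an anchor,
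so the subgraph induced by $W\setminus X$ has at most $|Z|$ components. Each
$x_d$ is adjacent to one of them, through its parent in $T_d$.

Contract each of these components to a vertex, and do the same for the $|P|$
components of $G-W$ that contain points of $P$. Let $Y$ be the set of resulting
vertices. The contracted sets are disjoint from each other and from $X$, so the
adjacencies between $X$ and $Y$ form a bipartite planar graph. In it, every $x_d$
has at least three neighbors: two from (ii), and one from its parent. Now
(\ref{eq:euler}) gives $|S|=|X|\le 2|Y|\le 2(|P|+|Z|)$.
\qed
\end{proof}

Apply Lemma~\ref{lem:union} with $R=\opt$ and $Q=P$. It gives $|P|\le 2|\opt|$
and, with Theorem~\ref{thm:one},
\[
|Z|\;\le\;\sum_{p\in P}|Z_p|\;\le\;36\sum_{p\in P}|F_p|\;\le\;216\,|\opt|.
\]
By Lemma~\ref{lem:minimal}, the algorithm returns at most
$2(2+216)|\opt|=436\,|\opt|$ disks. For an input that has points inside disks,
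we add the cover from Section~\ref{sec:prelims}. This proves the theorem of
\cite{GKV}.

\begin{theorem}
\label{thm:main}
Given any $k$ points in the plane and any set $I$ of $n$ unit disks that
separates them, one can find in polynomial time a subset of $I$ that separates
the points and has size at most $(436+3\alpha)|\opt|=O(|\opt|)$.
\end{theorem}

\section{Conclusions}
\label{sec:conclusions}

It was noted in \cite{GKV} that point separation resembles node multiterminal
cut without appearing to be an instance of it. For unit disks and uncovered
points, the two differ only by constant factors and a pruning step. The
construction in (b), applied to $F=\opt$, gives a multiterminal cut of $H$ with
at most $36|\opt|$ anchors. Conversely, by (a) and Lemma~\ref{lem:minimal}, any
multiterminal cut $Z$ consisting of anchors can be pruned to a separator with at
most $2|Z|+4|\opt|$ disks.

We have not tried to optimize the constant. The proof of
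Lemma~\ref{lem:minimal} needs only that each obstacle is connected in a planar
graph and contains its anchor. The grid of Section~\ref{sec:one}, however, relies
on the disks having a common size. So our argument does not give the extension to
arbitrary radii that is remarked on in \cite{GKV}, and it would be interesting to
find a choice of anchors that does.

\end{document}
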